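\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Race}{\textsf{Race}}
\newcommand{\Play}{\textsf{Play}}
\newcommand{\St}{\textsf{State}}
\newcommand{\Assign}{\textsf{Assign}}
\newcommand{\Spread}{\textsf{Spread}}
\newcommand{\Share}{\textsf{Share}}
\newcommand{\Sum}{\textsf{Sum}}
\newcommand{\Few}{\textsf{Few}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\om}{\overline{m}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Testing bounded arboricity with optimal query complexity}
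\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the query complexity of tolerantly testing bounded arboricity in the general-graphs model. For every fixed $\eta>0$, our algorithm distinguishes graphs that are $\eps$-close to having arboricity $\alpha$ from graphs that are $(1+\eta)\eps$-far from having arboricity $\lceil(1+\eta)\alpha\rceil$. On a graph with $n$ vertices and $m$ edges its expected query complexity and running time are
\[
O\left(\frac{n}{\alpha+\sqrt{\eps m}}\right),
\]
which is optimal in all four parameters. Given access to random edges, it takes time $O(1/\eps)$. The tester of Eden, Levi and Ron separates $(\eps,\alpha)$ from $(20\eps,3\alpha)$ in time $\tilde O(n/(\eps\sqrt m))+(1/\eps)^{O(\log(1/\eps))}$. They asked for a polynomial dependence on $1/\eps$, and left open whether the factor in the arboricity can go below $2$.

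We also show that the distance to arboricity exactly $\alpha$ can be estimated to within $\eps$ in time $O(n/(\eps^2\sqrt m))+2^{\tilde O(1/\eps^2)}$. With no slack in $\alpha$, a number of queries polynomial in $1/\eps$ does not suffice even given random edges.
\end{abstract}

\section{Introduction}

A graph has arboricity at most $\alpha$ if it is a union of $\alpha$ forests. By a theorem of Nash-Williams~\cite{NW}, this happens exactly when every set of $s\ge1$ vertices spans at most $\alpha(s-1)$ edges. Many algorithms are faster on such graphs, and many sublinear-time algorithms take a bound on the arboricity as part of their input. It is therefore useful to be able to check such a bound quickly, while overlooking a small number of edges.

Eden, Levi and Ron~\cite{ELR} posed this as a tolerant testing problem~\cite{PRR} in the general-graphs model~\cite{PR}. Their algorithm distinguishes graphs that are $\eps$-close to arboricity $\alpha$ from graphs that are $20\eps$-far from arboricity $3\alpha$, in expected time
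\[
\tilde O\left(\frac{n}{\eps\sqrt m}\right)+\left(\frac1\eps\right)^{O(\log(1/\eps))}.
\]
Their work leaves three gaps. The second term is quasi-polynomial, and they ask whether it can be made polynomial. The factor $3$ can be brought close to $2$ by their method, but not below it. And their lower bound, $\Omega(n/\sqrt{\eps m})$, does not match the first term. We close all three gaps, and replace the factor $20$ by any constant greater than $1$.

\subsection{Our result}

Let $G$ be a simple graph with $n$ vertices and $m$ edges. An algorithm knows $n$, and may ask for the degree of a vertex or for its $i$th neighbor. The graph is \emph{$\eps$-close} to having arboricity $\alpha$ if deleting at most $\eps m$ edges leaves a graph of arboricity at most $\alpha$. Otherwise it is \emph{$\eps$-far}.

\begin{theorem}\label{thm:main}
There is an algorithm that is given $\eta\in(0,1]$, $\eps\in[0,1)$ and an integer $1\le\alpha\le n$, and with probability at least $2/3$ does the following.
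\begin{enumerate}
\item It accepts if $G$ is $\eps$-close to having arboricity $\alpha$.
\item It rejects if $G$ is $(1+\eta)\eps$-far from having arboricity $\lceil(1+\eta)\alpha\rceil$.
\end{enumerate}
Its expected query complexity and running time are
\[
O(Q/\eta^{3})+2^{\poly(1/\eta)}\cdot\min\{1/\eps,\,Q\},
\qquad\text{where } Q=\frac{n}{\alpha+\sqrt{\eps m}}.
\]
In particular, they are $O(Q)$ for every fixed $\eta$.
\end{theorem}

The slack in the arboricity can be removed altogether, at a price that depends only on $\eps$. Let $\dist_\alpha(G)$ be the least number of edges whose deletion leaves arboricity at most $\alpha$.

\begin{theorem}\label{thm:exact}
There is an algorithm that, given $\alpha$ and $\eps\in(0,1)$ and a graph with $m\ge1$, estimates $\dist_\alpha(G)/m$ to within $\pm\eps$ with probability at least $2/3$. Its expected query complexity and running time are $O(n/(\eps^2\sqrt m))+2^{\tilde O(1/\eps^2)}$.
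\end{theorem}

\subsection{Discussion of the result}

Table~\ref{tab} compares our bounds with those of~\cite{ELR}.

\paragraph{Tightness.} Every tester needs $\Omega(Q)$ queries (Claim~\ref{clm:lb1}). So for fixed $\eta$, Theorem~\ref{thm:main} is optimal up to a constant factor. Already for $\eta=1$ it solves a harder problem than the one in~\cite{ELR}.

\paragraph{Random edges and bounded degree.} The term $O(Q/\eta^3)$ is the cost of finding edges. If random edges are available, or in the bounded-degree model, the time is $O(1/\eps)$ for fixed $\eta$ (Section~\ref{sec:var}).

\paragraph{$\alpha$ vs.\ $\alpha+1$ vs.\ $\alpha$.} For constant $\alpha$ we may take $\eta=1/\alpha$. One additional forest thus allows testing with $O(1/\eps)$ queries and random edges. Without the additional forest, no bound polynomial in $1/\eps$ holds for all $\alpha$ (Claim~\ref{clm:lb2}).

\paragraph{Dependence on $\eta$.} The polynomial in $2^{\poly(1/\eta)}$ has large degree, and we do not determine the best dependence on $\eta$. Likewise, Claim~\ref{clm:lb2} is only a superpolynomial bound and does not match Theorem~\ref{thm:exact}.

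\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
Setting & Bound in \cite{ELR} & This paper & \\ \hline\hline
General graphs & $\tilde O\big(\frac{n}{\eps\sqrt m}\big)+(1/\eps)^{O(\log(1/\eps))}$ & $\Theta\big(\frac{n}{\alpha+\sqrt{\eps m}}\big)$ & Thm.~\ref{thm:main}, Claim~\ref{clm:lb1}\\ \hline
Random edges & $(1/\eps)^{O(\log(1/\eps))}$ & $O(1/\eps)$ & Section~\ref{sec:var}\\ \hline
Bounded degree & $(1/\eps)^{O(\log(1/\eps))}$ & $O(1/\eps)$ & Section~\ref{sec:var}\\ \hline
No slack in $\alpha$ & none & $O\big(\frac{n}{\eps^2\sqrt m}\big)+2^{\tilde O(1/\eps^2)}$ & Thm.~\ref{thm:exact}\\ \hline
\end{tabular}
\caption{In the first three rows, \cite{ELR} loses factors $20$ and $3$ in the distance and the arboricity. We lose $1+\eta$ in both, for any fixed $\eta>0$.}\label{tab}
\end{table}

\subsection{The algorithm}

\paragraph{An assignment that may fail to halt.} The tester of~\cite{ELR} simulates $\Theta(\log(1/\eps))$ rounds of the peeling process of~\cite{BE}. Peeling is responsible for the factor $2$, and the depth of the simulation for the quasi-polynomial cost. We use instead a procedure that is given an edge and either returns one of its endpoints or runs forever. In every graph, each vertex is returned for at most $(1+\eta)\alpha$ edges in expectation. So the procedure must often fail to halt inside a dense subgraph. If the graph has arboricity $\alpha$, the average running time is constant, and this bound degrades gracefully with the distance from arboricity $\alpha$.

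\paragraph{Races.} A constant-factor version is simple. An edge runs processes for its two endpoints in parallel, and is assigned to the one that halts first. A vertex samples its edges at rate $\Theta(1/\alpha)$ and waits for them to be assigned. We prove a general form of this, for items that may be assigned to one of several players.

\paragraph{From a constant factor to $1+\eta$.} The main step is to boost races in a number of rounds that depends only on $\eta$. In each round an edge divides one unit of score between its endpoints, possibly giving one of them a negative amount. To choose the division, it extends itself to a random path and shifts the units of all edges on the path to the two ends. By the symmetry of path reversal, a vertex then pays in expectation only for paths that start at it. Most paths can be split evenly between their ends. The others correspond to a large deviation of the walk. They are so rare that a race can assign them, and its constant-factor loss is harmless. To handle unbounded degrees, one endpoint of each edge is initially asleep, and it wakes up only by winning such a race.

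\paragraph{From the assignment to the distance.} We run the procedure with a time limit of about $1/\eps$. If $G$ is $\eps$-close to arboricity $\alpha$, then $O(\eps m)$ edges exceed the limit. After a slight enlargement, these edges contain nearly all of the obstruction to small arboricity. A local algorithm with small \emph{additive} error on this subgraph then has small \emph{relative} error on $G$.

\subsection{Related work}

We know of no earlier improvement of the testing bounds in~\cite{ELR}. For approximating the arboricity itself in time $\tilde O(n/\alpha)$, Eden, Mossel and Ron~\cite{EMR} obtain a factor of $O(\log^2n)$, and Dai, Ghaffari and Portmann~\cite{DGP} obtain a constant factor. The corresponding decision problem is the case $\eps=0$ of Theorem~\ref{thm:main}. The idea of running recursive processes in parallel, and of treating failure to halt as evidence of density, is from~\cite{DGP}. Our races are a variant of it with a different rule and analysis.

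In bounded-degree graphs, Ito, Tanigawa and Yoshida~\cite{ITY} approximate the rank of sparsity matroids, and hence $\dist_\alpha$, with a number of queries exponential in the degree bound and $1/\eps$. We borrow their idea of first removing small circuits in the proof of Theorem~\ref{thm:exact}. Mitrovi\'c, Rubinfeld and Singhal~\cite{MRS} study local computation of orientations with worst-case guarantees. Our guarantees hold only in expectation and on average over edges. Cohen and Roghani~\cite{CR} recursively sample the iterates of an optimization method for matching in bounded-degree graphs, which resembles the way we sample scores.

Several other ingredients are adaptations of known tools. The potential in Section~\ref{sec:assign} is of multiplicative-weights type~\cite{AHK}. Section~\ref{sec:price} combines edge sparsification~\cite{MTVV}, lazily revealed randomness~\cite{NO}, and the proportional allocation algorithm of Agrawal, Zadimoghaddam and Mirrokni~\cite{AZM}, analyzed through level sets as in~\cite{AZM,LMRS}. Section~\ref{sec:sum} follows the edge-sampling methods of~\cite{ER,EMRu,TT}. See~\cite{ES} for estimating $m$ without logarithmic factors.

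\subsection{Organization}

Section~\ref{sec:prel} contains preliminaries. The edge-assignment procedure is in Section~\ref{sec:assign} and the tester in Section~\ref{sec:test}. Section~\ref{sec:lb} gives the lower bounds, Section~\ref{sec:var} treats other models, and Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}.

\section{Preliminaries}\label{sec:prel}

We write $d(v)$ for the degree of $v$, $E(S)$ for the set of edges spanned by $S\subseteq V$, and $x^+=\max\{x,0\}$. We assume that $\alpha\le n$.

A \emph{step} of computation is a query, a random draw, or an operation on real numbers. A Poisson sample, or a subset containing each element with a given probability, can be generated in time linear in one plus its size. We let $c_0\ge1$ be an absolute constant such that $r$ procedures can be run in lockstep with slowdown at most $c_0r$. Every call uses fresh randomness. To \emph{sample the edges at $v$ at rate $\rho$} is to draw each edge incident to $v$ an independent Poisson$(\rho)$ number of times.

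Our procedures need not halt. Given an integer $\tau\ge1$ and a running time $T\in[1,\infty]$, we put
\[
\nm{T}=\EX[\min\{T,\tau\}].
\]
For a procedure call, $\nm{\cdot}$ refers to its running time. We repeatedly use the subadditivity of $x\mapsto\min\{x,\tau\}$.

For $\beta>0$ and edge weights $h$, define the \emph{excess}
\[
\exc_\beta(h)=\max_{S\subseteq V}\Big(\sum_{e\in E(S)}h(e)-\beta|S|\Big)\ \ge0 .
\]
For a graph, $\exc_\beta(G)$ refers to unit weights. The matroid union theorem (see~\cite{Sch}) gives
\begin{equation}\label{eq:rank}
\dist_\alpha(G)=\max\sum_i\big(|E(S_i)|-\alpha(|S_i|-1)\big),
\end{equation}
where the maximum is over families of disjoint nonempty vertex sets. As $G$ is simple, a term is positive only if $|S_i|>2\alpha$, in which case $|E(S_i)|>2\alpha^2$. Hence
\begin{equation}\label{eq:sandwich}
\exc_\alpha(G)\le\dist_\alpha(G)\le\exc_{\alpha-1/2}(G),
\qquad\text{and}\qquad \dist_\alpha(G)=0\ \text{ if } m\le2\alpha^2 .
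\end{equation}

By the deficiency form of Hall's theorem, all but $\exc_\alpha(G)$ edges can be given an endpoint as their \emph{owner} so that each vertex owns at most $\alpha$ edges. We fix such a choice for the analysis.

We use two Chernoff bounds. Suppose that each of $N$ trials succeeds with probability at most $\mu/N$, whatever the earlier outcomes. Then the number $X$ of successes satisfies $\Pr[X\ge(1+\delta)\mu]\le e^{-\delta^2\mu/3}$ for $\delta\in(0,1]$, and $\Pr[X\ge x]\le2^{-x}$ for $x\ge6\mu$.

\section{A Local Edge-Assignment Procedure}\label{sec:assign}

This section proves the following theorem.

\begin{theorem}\label{thm:assign}
For every $\gamma\in(0,1)$ there is a randomized procedure $\Assign(e)$, given $n$ and $\alpha$, that either returns an endpoint of $e$ or does not halt. In every graph $G$:
\begin{enumerate}
\item For every vertex $v$, $\ \sum_{e\ni v}\Pr[\Assign(e)=v]\le(1+\gamma)\alpha$.
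\item For every $\tau\ge1$, $\ \sum_{e}\nm{\Assign(e)}\le2^{\poly(1/\gamma)}\,(m+\tau\cdot\exc_\alpha(G))$.
\end{enumerate}
\end{theorem}

\subsection{Races}

A \emph{race system} has finitely many \emph{players} and \emph{items}. A player $x$ has a rate $\rho_x>0$. An item $\pi$ has a weight $\lambda(\pi)>0$ and a nonempty list of at most $r$ \emph{entries}. Each entry names a player, and repetitions are allowed. We write $(\pi,i)\in x$ if entry $i$ of $\pi$ names $x$.

Each player $x$ has a \emph{sampler}. It generates a multiset in which each $(\pi,i)\in x$ appears an independent Poisson$(\rho_x\lambda(\pi))$ number of times. The sampler may fail to halt. Formally, the multiset and the sampler's running time $S_x\in[1,\infty]$ are defined on one probability space, and the multiset is output if $S_x<\infty$. Two procedures call each other:
\begin{itemize}
\item $\Play(x)$ runs the sampler of $x$. It then runs $\Race(\pi)$ for each sampled $(\pi,i)$, one after another, and halts.
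\item $\Race(\pi)$ runs in lockstep an independent copy of $\Play$ for each entry of $\pi$. It stops as soon as one copy halts, and that entry \emph{wins}. Ties are broken uniformly at random.
\end{itemize}
The bookkeeping of $\Play(x)$ is counted in $S_x$. The time of a race is between $1$ and $c_0r$ times that of its fastest copy.

\begin{lemma}\label{lem:race}
Every race system has the following properties.
\begin{enumerate}
\item For every player $x$, $\ \rho_x\sum_{(\pi,i)\in x}\lambda(\pi)\Pr[i\text{ wins }\Race(\pi)]\le2$.
\item Suppose that some items are given one of their entries as an owner. Let $o_x$ be the total weight of the items whose owner names $x$, and let $o_\bot$ be the weight of the unowned items. If $\rho_xo_x\le1/(2c_0r^2)$ for all $x$, then
\[
\sum_\pi\lambda(\pi)\nm{\Race(\pi)}\le2\tau o_\bot+2c_0r\sum_xo_x\nm{S_x}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
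Let $T_x$ be the running time of $\Play(x)$ and let $F(t)=\Pr[T_x\le t]$. Put
\[
D(t)=\rho_x\sum_{(\pi,i)\in x}\lambda(\pi)\Pr[\text{all copies in $\Race(\pi)$ other than $i$ need at least $t$ steps}].
\]
An entry can win at time $t$ only if all other copies need at least $t$ steps. So the sum in the first part is at most $\sum_{t\ge1}(F(t)-F(t-1))D(t)$.

In $\Play(x)$, the number of sampled entries in whose race \emph{all} copies need at least $t$ steps is Poisson with mean $D(t)(1-F(t-1))$. If there is such an entry then $T_x>t$. Hence $F(t)\le\exp(-D(t)(1-F(t-1)))$. For $F(t-1)<y<F(t)$ this gives $D(t)\le\ln(1/y)/(1-y)$. The sum is therefore at most
\[
\int_0^1\frac{\ln(1/y)}{1-y}\,dy=\sum_{k\ge1}\frac1{k^2}<2 .
\]

For the second part let $Z=\sum_\pi\lambda(\pi)\nm{\Race(\pi)}$. This is finite because of the truncation. Comparing each race with the copy run for its owner gives $Z\le\tau o_\bot+c_0r\sum_xo_x\nm{T_x}$. Also $\nm{T_x}\le\nm{S_x}+\rho_x\sum_{(\pi,i)\in x}\lambda(\pi)\nm{\Race(\pi)}$. Each item has at most $r$ entries, so
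\[
Z\le\tau o_\bot+c_0r\sum_xo_x\nm{S_x}+Z/2.\qedhere
\]
\end{proof}

Our first race system has the vertices as players, each with rate $1/(8c_0\alpha)$. The items are the edges, each with weight $1$ and with its two endpoints as entries. Here $\nm{S_v}=O(1+d(v)/\alpha)$. With the owners from Section~\ref{sec:prel}, Lemma~\ref{lem:race} gives
\begin{equation}\label{eq:first}
\sum_{e\ni v}\Pr[v\text{ wins }\Race(e)]\le16c_0\alpha,
\qquad
\sum_e\nm{\Race(e)}=O(m+\tau\cdot\exc_\alpha(G)).
\end{equation}
It remains to reduce $16c_0$ to $1+\gamma$.

\subsection{Scores, walks and paths}

Let $g=O(1/\gamma)$ be an integer that is at least $9/\gamma$ and exceeds a sufficiently large absolute constant. Set
\[
L=g^3,\quad J=g^6,\quad \kappa=g^{16},\quad \sigma=g^{17},\quad R=g^{18},\quad N=Ln,\quad q=\frac1{\alpha n}.
\]
Note that $qN=L/\alpha$.

\paragraph{Scores.} A \emph{state} $s$ of an edge gives each endpoint $v$ a \emph{score} $s_v\in\frac12\mathbb Z\cup\{-\infty\}$. The endpoint is \emph{awake} if its score is finite, and \emph{asleep} otherwise. We shall define procedures $\St_t(e)$, for $0\le t\le R$, that return a random state. If a call does not halt, we say that its state is $(-\infty,-\infty)$.

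The procedure $\St_0(e)$ runs $\Race(e)$. It gives score $-\sigma$ to the winner and $-\infty$ to the other endpoint. In each later round a finite score changes by at most $J$, and an endpoint that wakes up starts at $-\sigma$. So finite scores are always at least $-\sigma-RJ$.

Define
\[
\phi(x)=\begin{cases}\kappa e^{x/\kappa}&x\le0,\\ \kappa+x&x\ge0,\end{cases}
\qquad c(x)=\phi'(x)=\min\{1,e^{x/\kappa}\},
\]
and $\phi(-\infty)=c(-\infty)=0$. Then $\phi(x)\ge x^+$ and $c(x)\le\phi(x)/\kappa$. Within distance $J$ of $x$, the derivative of $c$ is at most $2c(x)/\kappa$ wherever it exists. Therefore
\begin{equation}\label{eq:taylor}
\phi(x+y)\le\phi(x)+c(x)\,y+c(x)J^2/\kappa\qquad\text{for }|y|\le J.
\end{equation}

\paragraph{Walks.} Fix $t<R$ and suppose that $\St_t$ has been defined. A \emph{move} from a vertex $v$ selects each incident edge with probability $q$, and no edge with the remaining probability. If $e$ is selected, we draw $s$ from $\St_t(e)$ and accept with probability $c(s_v)$. There are three outcomes.
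\begin{itemize}
\item If no edge is selected or we do not accept, the move is \emph{idle} and we stay at $v$.
\item If we accept and both endpoints are awake, the move is a \emph{crossing} to the other endpoint.
\item If we accept and the other endpoint is asleep, the move is a \emph{loop} and we stay at $v$.
\end{itemize}
A non-idle move is recorded together with $(e,s)$. A \emph{walk} is a sequence of such moves. A call to $\St_t$ that does not halt gives an idle move, so walks are always mathematically defined, although their simulation may not halt. The simulation skips the moves that select no edge by drawing geometric waiting times.

\paragraph{Paths.} A \emph{path} $\pi$ is a sequence of vertices $v_0,\dots,v_N$ together with a recorded move $j$ between $v_{j-1}$ and $v_j$ for each $1\le j\le N$. We write $\bar\pi$ for its reversal. Let $\lambda(\pi)$ be the product of the following factors. An idle move at $v$ contributes the probability that a move from $v$ is idle. A move with record $(e,s)$ contributes $q\Pr[\St_t(e)=s]$. We consider only paths with $\lambda(\pi)>0$. Clearly $\lambda(\bar\pi)=\lambda(\pi)$.

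For $0\le j\le N$, let $\mu_j(\pi)$ be the probability that two independent walks from $v_j$, with $j$ and $N-j$ moves, trace $\pi$ backwards and forwards. If move $j$ has record $(e,s)$, let
\begin{equation}\label{eq:nu}
\nu_j(\pi)=\mu_{j-1}(\pi)/c(s_{v_{j-1}}).
\end{equation}
Thus $\nu_j(\pi)$ is $q\Pr[\St_t(e)=s]$ times the probability that independent walks from $v_{j-1}$ and $v_j$ trace the rest of $\pi$. We have $\mu_j(\pi)=\mu_{N-j}(\bar\pi)$ and $\nu_j(\pi)=\nu_{N+1-j}(\bar\pi)$. Both quantities are $\lambda(\pi)$ times a product of values of $c$, so we can write
\[
\mu_j(\pi)=\lambda(\pi)e^{-z_j(\pi)/\kappa},\qquad \nu_j(\pi)=\lambda(\pi)e^{-z'_j(\pi)/\kappa}.
\]
Here $z_j$ and $z_j'$ are sums of negative parts of scores recorded in $\pi$.

Give idle moves, crossings and loops \emph{length} $0$, $1$ and $2$, respectively. Let $w_j$ be the total length of the first $j$ moves, and let $w=w_N$. The path is
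\[
\text{\emph{short} if } w\le2(1+1/g)L,\qquad \text{\emph{long} if } w>J,\qquad\text{and \emph{contested} otherwise.}
\]
On a contested path, $z_j$ and $z'_j$ belong to $\mathcal Z=\frac12\mathbb Z\cap[0,J(\sigma+RJ)]$. The size of this set is $M\le3g^{30}$.

\subsection{One round}

\paragraph{The race system.} The items are the contested paths, with weights $\lambda$. For each vertex $v$ and each $z\in\mathcal Z$ there is an \emph{end player} and a \emph{sleeping player} named $(v,z)$. Their rates are $\rho_1e^{-z/\kappa}$ and $\rho_2e^{-z/\kappa}$, respectively, where
\[
\rho_1=2gJM,\qquad \rho_2=\frac1{2c_0J^2L}.
\]
A contested path $\pi$ has at most $J$ entries, indexed as follows.
\begin{itemize}
\item Entry $0$ names the end player $(v_0,z_0(\pi))$, and entry $N+1$ names the end player $(v_N,z_N(\pi))$.
\item If move $i$ is a loop whose sleeping endpoint is $v$, then entry $i$ names the sleeping player $(v,z_i'(\pi))$.
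\end{itemize}
Entry $i$ of $\pi$ and entry $N+1-i$ of $\bar\pi$ name the same player. The samplers are described below.

\paragraph{The flow on a path.} Define a random function $Y_\pi$ on $\{0,\dots,N\}$ by
\[
Y_\pi(j)=\begin{cases}
w/2-w_j&\text{if $\pi$ is short},\\
w\cdot\mathbf 1[i\le j]-w_j&\text{if $\pi$ is contested and entry $i$ wins $\Race(\pi)$},\\
0&\text{if $\pi$ is long, or its race does not halt}.
\end{cases}
\]
Always $|Y_\pi(j)|\le J$. Substituting $w-w_j$ for $w_j$ and $N+1-i$ for $i$ shows that
\begin{equation}\label{eq:anti}
\EX[Y_{\bar\pi}(N-j)]=-\EX[Y_\pi(j)].
\end{equation}
In the first two cases, $Y_\pi(j-1)-Y_\pi(j)$ is the length of move $j$, unless entry $j$ won the race.

\floatname{algorithm}{Procedure}
\begin{algorithm}[ht]
\caption{$\St_{t+1}(e)$}
\begin{enumerate}
\item Draw $s$ from $\St_t(e)$. If both endpoints are awake, call them $u,u'$ in a fixed order. Otherwise let $u=u'$ be the awake endpoint.
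\item Choose $j\in\{1,\dots,N\}$ uniformly. Walk $j-1$ moves from $u$ and $N-j$ moves from $u'$. Let $\pi$ consist of the first walk reversed, the move $(e,s)$, and the second walk.
\item Compute $Y=Y_\pi$, running $\Race(\pi)$ if $\pi$ is contested.
\item If $u\ne u'$, add $Y(j-1)$ to $s_u$ and add $-Y(j)$ to $s_{u'}$.
\item If $u=u'$, add $(Y(j-1)-Y(j))/2$ to $s_u$. If entry $j$ won the race, also wake the other endpoint with score $-\sigma$.
\item Return $s$.
\end{enumerate}
\end{algorithm}

For every path $\pi$ whose move $j$ lies on $e$ and goes from $u$ to $u'$,
\begin{equation}\label{eq:draw}
\Pr[\St_{t+1}(e)\text{ draws }(j,\pi)]=\frac{\nu_j(\pi)}{qN}=\frac\alpha L\,\nu_j(\pi).
\end{equation}

\paragraph{The samplers.} The end player $(v,z)$ performs a Poisson$(2\rho_1)$ number of walks of $N$ moves from $v$. Each walk is, with equal probability, either paired with entry $0$, or reversed and paired with entry $N+1$. The player keeps the pairs that are contested and name it. A pair $(\pi,0)$ that names it appears $\rho_1\mu_0(\pi)=\rho_1e^{-z/\kappa}\lambda(\pi)$ times in expectation, as required. The same holds for $(\pi,N+1)$.

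The sleeping player $(v,z)$ samples the edges at $v$ at rate $\rho_2L/\alpha$. On each sampled edge it performs Step~1, and also Step~2 if $v$ is asleep. It keeps the resulting pairs $(\pi,j)$ that are contested and name it. By~\eqref{eq:draw}, each of these appears $\rho_2\nu_j(\pi)=\rho_2e^{-z/\kappa}\lambda(\pi)$ times in expectation. In both cases the counts are independent Poisson variables.

\subsection{Bounding the load}

In this subsection we analyze the idealized round in which walks are completed mathematically and a race that does not halt gives $Y=0$. The real round either agrees with it or ends in the state $(-\infty,-\infty)$. So upper bounds on $\phi$ and on the number of awake endpoints carry over to the real round.

Let $s$ be the state drawn in Step~1. For an endpoint $v$ that is awake in $s$, let $y_v$ be the amount added to its score. Put $y_v=0$ otherwise. The next identity is the reason for using paths.

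\begin{lemma}\label{lem:balance}
For every vertex $v$,
\[
\sum_{e\ni v}\EX[c(s_v)\,y_v]=\frac\alpha L\sum_{\pi:\,v_0=v}\mu_0(\pi)\,\EX[Y_\pi(0)].
\]
\end{lemma}

\begin{proof}
Let $f(j)=\sum_{\pi:\,v_j=v}\mu_j(\pi)\EX[Y_\pi(j)]$. By~\eqref{eq:anti}, $f(N-j)=-f(j)$, and so
\[
f(0)=\sum_{j=1}^Nf(j-1)=\sum_{j=1}^N\ \sum_{\pi:\,v_{j-1}=v}\mu_{j-1}(\pi)\,\EX[Y_\pi(j-1)].
\]
We group the terms according to the record of move $j$. Consider the map $(j,\pi)\mapsto(N+1-j,\bar\pi)$. By~\eqref{eq:anti}, it replaces $\EX[Y(j-1)]$ with $-\EX[Y(j)]$. On the terms where move $j$ is idle, and on those where it is a given loop, it is a bijection that preserves the weight $\mu_{j-1}(\pi)$. Within these groups we may therefore replace $Y(j-1)$ by $(Y(j-1)-Y(j))/2$.

For idle moves this quantity is $0$. For loops it is $y_v$. For crossings, $Y(j-1)$ is $y_v$ if $v$ is the endpoint called $u$. If $v$ is called $u'$, the same map shows that we may compute as though it were called $u$. By~\eqref{eq:nu} and~\eqref{eq:draw}, the terms with record $(e,s)$ thus sum to
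\[
\frac L\alpha\cdot\Pr[\St_t(e)=s]\cdot c(s_v)\cdot\EX[y_v\mid s].
\]
Summing over $(e,s)$ completes the proof.
\end{proof}

With $s$ drawn from $\St_t(e)$, define
\[
\Phi_t(v)=\sum_{e\ni v}\EX[\phi(s_v)],\qquad A_t(v)=\sum_{e\ni v}\Pr[s_v>-\infty],\qquad K=4c_0J^2M .
\]

\begin{lemma}\label{lem:load}
For all $v$ and $t\le R$, we have $A_t(v)\le K\alpha(t+1)$ and $\Phi_t(v)\le(1+4/g)\alpha(t+1)$.
\end{lemma}

\begin{proof}
We have $\phi(-\sigma)=\kappa e^{-g}\le1/(gK)$, since $\kappa$ and $K$ are polynomial in $g$. So the case $t=0$ follows from~\eqref{eq:first}. Assume the bounds for some $t<R$. Then
\begin{equation}\label{eq:rate}
\sum_{e\ni v}\EX[c(s_v)]\le\Phi_t(v)/\kappa\le2g^2\alpha .
\end{equation}

Apply the first part of Lemma~\ref{lem:race} to the $M$ sleeping players of $v$. By~\eqref{eq:draw}, the expected number of edges on which $v$ wakes up in this round is at most $(\alpha/L)\cdot2M/\rho_2=K\alpha$. This proves the bound on $A_{t+1}(v)$. These edges add at most $\alpha/g$ to the potential.

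Apply it next to the $M$ end players of $v$. A walk from $v$ is contested and won by entry $0$ with probability at most $2M/\rho_1=1/(gJ)$. In that case $Y(0)\le J$. In all other cases $Y(0)\le(1+1/g)L$. Lemma~\ref{lem:balance} now gives $\sum_{e\ni v}\EX[c(s_v)y_v]\le(1+2/g)\alpha$. By~\eqref{eq:taylor} and~\eqref{eq:rate},
\[
\Phi_{t+1}(v)-\Phi_t(v)\le\Big(1+\frac2g\Big)\alpha+\frac{2g^2J^2}{\kappa}\alpha+\frac\alpha g\le\Big(1+\frac4g\Big)\alpha.\qedhere
\]
\end{proof}

\subsection{Bounding the running time}

Let $\Gamma_t=\sum_e\nm{\St_t(e)}$, so that $\Gamma_t\ge m$. We write $\Xi$ for factors of the form $2^{\poly(g)}$ that do not depend on $t$, $\tau$, $\alpha$ or $G$. Their value may change from one occurrence to the next.

\begin{lemma}\label{lem:cost}
For $t<R$, $\ \Gamma_{t+1}\le\Xi\cdot(\Gamma_t+\tau\cdot\exc_\alpha(G))$.
\end{lemma}

\begin{proof}
\emph{Walks.} The truncated expected time of a walk of at most $N$ moves from $v$ is $O(1+W(v))$, where
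\[
W(v)=q\sum_{j<N}\sum_{u}\Pr[\text{the walk from $v$ is at $u$ after $j$ moves}]\sum_{e\ni u}\nm{\St_t(e)} .
\]
A walk can enter $u$ from another vertex only through a state in which $u$ is awake. So every column sum of the transition matrix is at most $1+q\max_uA_t(u)\le1+KR/n$. The column sums of its first $N$ powers are at most $e^{KRL}$. As $qN=L/\alpha$, we get $\sum_vW(v)\le\Xi\Gamma_t/\alpha$.

Let $b(e)$ be the truncated expected time of Steps~1 and~2 on $e$. These steps start walks only from awake endpoints. Hence
\begin{equation}\label{eq:b}
\sum_eb(e)\le O\Big(\Gamma_t+\sum_vA_t(v)W(v)\Big)\le\Xi\Gamma_t .
\end{equation}

\emph{Owners.} We give an owner to every contested path all of whose non-idle moves lie on owned edges. If some loop lies on an edge owned by its sleeping endpoint, the entry of one such loop is the owner.

Otherwise, let $f$ count the moves $j$ on an edge owned by $v_{j-1}$, and let $f'$ count those on an edge owned by $v_j$. A crossing is counted once and a loop twice, so $f+f'=w>2(1+1/g)L$. If $f>(1+1/g)L$, the owner is entry $0$. If not, then $f'>(1+1/g)L$, and the owner is entry $N+1$.

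We check the hypothesis of Lemma~\ref{lem:race} with $r=J$. Each move of a walk uses an edge owned by its current vertex with probability at most $\alpha q=L/N$. By the Chernoff bound, a walk has more than $(1+1/g)L$ such moves with probability at most $e^{-g/3}$. So an end player $x$ has
\[
\rho_xo_x\le2\rho_1e^{-g/3}\le\frac1{2c_0J^2},
\]
since $\rho_1$ and $J$ are polynomial in $g$. Now let $x$ be a sleeping player of $v$. By~\eqref{eq:draw}, the values $\nu_j(\pi)$ over the loops on a given edge sum to at most $L/\alpha$. As $v$ owns at most $\alpha$ edges, $\rho_xo_x\le\rho_2L=1/(2c_0J^2)$.

\emph{Races.} On contested paths we have $\nu_j\le\lambda\le\Xi\nu_j$. By~\eqref{eq:draw} and reversal, the contested paths that use a given edge have total weight at most $\Xi/\alpha$. Therefore
\[
o_\bot\le\Xi\cdot\exc_\alpha(G)/\alpha,\qquad\sum_xo_x\le\Xi m/\alpha,\qquad o_x\le1/\rho_x\le\Xi .
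\]
An end player of $v$ has $\nm{S_x}\le\Xi(1+W(v))$. A sleeping player of $v$ has $\nm{S_x}\le\Xi(1+\frac1\alpha\sum_{e\ni v}b(e))$. There are $2M$ players per vertex, so $\sum_xo_x\nm{S_x}\le\Xi\Gamma_t/\alpha$. Lemma~\ref{lem:race} gives
\[
\sum_\pi\lambda(\pi)\nm{\Race(\pi)}\le\frac\Xi\alpha\,(\Gamma_t+\tau\cdot\exc_\alpha(G)).
\]
A contested path has at most $J$ non-idle moves. By~\eqref{eq:draw}, the races in Step~3, summed over all edges, cost at most $\alpha J$ times the left-hand side. Together with~\eqref{eq:b}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:assign}]
The procedure $\Assign(e)$ runs $\St_R(e)$, which draws one path for $e$ in each of the $R$ rounds. If one of these paths is long, it returns the winner of the initial $\Race(e)$. Otherwise it returns each endpoint $v$ with probability proportional to $s_v^+$. The second part of the theorem follows from~\eqref{eq:first} and $R$ applications of Lemma~\ref{lem:cost}.

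Suppose that no path is long. The sum of the finite scores starts at $-\sigma$ and grows by exactly $1$ in every round, except for at most one round in which an endpoint wakes up. In that round it changes by $1-w/2-\sigma$. So it ends at a value of at least $R-2\sigma-J\ge(1-3/g)R$. By Lemma~\ref{lem:load}, such runs contribute to the sum in the first part at most
\[
\frac{\Phi_R(v)}{(1-3/g)R}\le\Big(1+\frac8g\Big)\alpha .
\]

By~\eqref{eq:rate}, each move of a walk is non-idle with probability at most $2g^2/n=2g^5/N$. A long path requires at least $J/3$ non-idle moves in the two walks. Whatever happened in the earlier rounds, this has probability at most $2^{-J/3}$. By~\eqref{eq:first}, runs with a long path contribute at most $16c_0\alpha R\,2^{-J/3}\le\alpha/g$. The total is at most $(1+9/g)\alpha\le(1+\gamma)\alpha$.
\end{proof}

\section{The Testing Algorithm}\label{sec:test}

From now on $\gamma=1/g$ for an integer $g\ge2$, and the parameter names of Section~\ref{sec:assign} are released. We first reduce the problem to estimating a sum over edges.

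\begin{theorem}\label{thm:Z}
There is $C=2^{\poly(1/\gamma)}$ such that for every integer $\tau\ge1$ there is a procedure $Z(e)$ with values in $[0,1]$ that satisfies
\[
\exc_{(1+5\gamma)\alpha}(G)\le\sum_e\EX[Z(e)]\le\exc_\alpha(G)+\gamma\big(\exc_\alpha(G)+m/\tau\big).
\]
The sum over all edges of its expected running time is at most $C(m+\tau\cdot\exc_\alpha(G))$.
\end{theorem}

\subsection{Isolating the dense part}

Let $\Spread_0=\Assign$, with accuracy $\gamma$. The procedure $\Spread_{j+1}(e)$ runs $\Assign(e)$ to obtain a vertex $v$. It then samples the edges at $v$ at rate $g^2/\alpha$ and runs $\Spread_j$ on each of them. Let $h_j(e)$ be the probability that $\Spread_j(e)$ does not halt within $\tau$ steps. By induction, the running time of $\Spread_{j+1}(e)$ stochastically dominates that of $\Spread_j(e)$. So $h_j\le h_{j+1}$.

\begin{lemma}\label{lem:spread}
We have $\sum_e\nm{\Spread_g(e)}\le2^{\poly(1/\gamma)}(m+\tau\cdot\exc_\alpha(G))$ and
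\[
\exc_{(1+\gamma)\alpha}(h_g)\ge\exc_{(1+5\gamma)\alpha}(G).
\]
\end{lemma}

\begin{proof}
Let $\beta=(1+\gamma)\alpha$. Each vertex is returned by $\Assign$ for at most $\beta$ edges in expectation. Hence $\sum_e\nm{\Spread_{j+1}(e)}=O\big(\sum_e\nm{\Assign(e)}+g^2\sum_e\nm{\Spread_j(e)}\big)$, which gives the first claim.

Fix $S\subseteq V$. Let $d_j(v)=\sum_{e\ni v}h_j(e)$ and $U_j=\{v\in S:d_j(v)\ge\gamma\alpha\}$. These sets increase with $j$, so some $j<g$ has $|U_{j+1}\setminus U_j|\le\gamma|S|$. For $\Spread_{j+1}(e)$ to halt within $\tau$ steps, all the calls that it makes must do so. Thus
\[
1-h_{j+1}(e)\le\sum_{v\in e}\Pr[\Assign(e)=v]\,e^{-g^2d_j(v)/\alpha}.
\]
For $v\in U_j$ the exponential is at most $e^{-g}\le\gamma$. Summing over $E(S)$ gives
\[
\sum_{e\in E(S)}(1-h_{j+1}(e))\le\beta\big(|S|-|U_j|+\gamma|S|\big).
\]
The edges of $E(S)$ with an endpoint outside $U_{j+1}$ have $h_{j+1}$-weight at most $\gamma\alpha|S|$. Therefore
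\[
\sum_{e\in E(U_{j+1})}h_{j+1}(e)-\beta|U_{j+1}|\ \ge\ |E(S)|-(1+2\gamma)\beta|S|-\gamma\alpha|S|\ \ge\ |E(S)|-(1+5\gamma)\alpha|S| .
\]
Since $h_g\ge h_{j+1}$, the second claim follows.
\end{proof}

\subsection{Estimating the excess of the dense part}\label{sec:price}

\begin{lemma}\label{lem:price}
Let $\mathcal P$ be a randomized procedure on edges, and let $h(e)$ be the probability that $\mathcal P(e)$ does not halt within $\tau$ steps. Put $\Gamma=\sum_e\nm{\mathcal P(e)}$, and let $G'\subseteq G$ contain every edge with $h(e)>0$. For every $\xi\in(0,1/2]$ there is a procedure $\Share(e)$ with values in $[0,1]$ such that
\[
\exc_{(1+\gamma)\alpha}(h)\le\sum_e\EX[\Share(e)]\le\exc_\alpha(G')+\xi\Gamma/\tau .
\]
The sum over all edges of its expected running time is at most $\exp(O(\gamma^{-2}\log^3(1/\xi)))\cdot\Gamma$.
\end{lemma}

\begin{proof}
Set
\begin{gather*}
\zeta=\xi/10,\qquad p=\min\{1,1/(\zeta^2\alpha)\},\qquad a=p\alpha\le\zeta^{-2},\qquad B=\zeta^{-3},\\
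\delta=\gamma/5,\qquad \ell=\lceil\delta^{-1}\ln(1/\zeta)\rceil,\qquad T=1+\ell(\ell+1).
\end{gather*}
We describe a global random process and then simulate it locally.

\emph{A random subgraph.} To \emph{probe} an edge $e$, select it with probability $p$, and if it is selected run $\mathcal P(e)$ for at most $\tau$ steps. Let $H$ consist of the edges that are selected and do not halt, when each edge is probed once. So $H$ contains each edge independently with probability $p\,h(e)$, and $\EX|E(H)|\le p\Gamma/\tau$.

Independently of $H$, each vertex $v$ makes a trial in which it probes all its edges. It is \emph{flagged} if these probes use more than $B\tau$ steps of $\mathcal P$, and the trial stops when that happens. A complete trial would use $t_v=p\sum_{e\ni v}\nm{\mathcal P(e)}$ steps in expectation, with variance at most $\tau t_v$. By Markov's inequality, the set $F$ of flagged vertices has $a\,\EX|F|\le2\zeta p\Gamma/\tau$. If $t_v>2B\tau$, Chebyshev's inequality gives $\Pr[v\notin F]\le4\tau/t_v$. So in all cases
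\begin{equation}\label{eq:flag}
\Pr[v\notin F]\cdot t_v\le2B\tau .
\end{equation}

\emph{Prices.} Each vertex has a price $r_v$, initially $0$. An edge $\{u,v\}$ of $H$ gives $v$ the fraction $e^{-\delta r_v}/(e^{-\delta r_u}+e^{-\delta r_v})$ of itself. The \emph{load} of $v$ is the sum of the fractions it receives. In each of $T$ rounds, all vertices that are flagged or have load above $e^{2\delta}a$ simultaneously raise their price by $1$.

In one round a load changes by a factor of at most $e^\delta$. It does not increase if the vertex raises its price, and does not decrease otherwise. Consider the last round in which an unflagged vertex raised its price, and the last round in which it did not. We see that its final load is at least $e^\delta a$ if $r_v\ge1$, and at most $e^{3\delta}a\le(1+\gamma)a$ if $r_v<T$.

Let $X_v$ be the final load of $v$ if $v\in F$, and $(\mathrm{load}(v)-(1+\gamma)a)^+$ otherwise. Let $X=\sum_vX_v$. Every set $S$ spans at most $(1+\gamma)a|S|+X$ edges of $H$. Taking expectations gives
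\begin{equation}\label{eq:Xlow}
\EX[X]\ge p\cdot\exc_{(1+\gamma)\alpha}(h).
\end{equation}

\emph{An upper bound on $X$.} Let $V_j=\{v:r_v\ge j\}$. Only vertices of $V_T$ contribute to $X$. So for $1\le j\le T$, the total load of $V_j$ is at least $X+e^\delta a(|V_j|-|F|)$. Let $j>\ell$. An edge from $V_j$ to a vertex outside $V_{j-\ell}$ gives at most $\zeta$ to its endpoint in $V_j$. So this total load is also at most $\exc_a(H)+a|V_{j-\ell}|+\zeta|E(H)|$. Hence
\[
X\le\exc_a(H)+\zeta|E(H)|+2a|F|+a\big(|V_{j-\ell}|-e^\delta|V_j|\big).
\]
If the last term is positive for all $j=1+\ell,1+2\ell,\dots,1+\ell^2$, then $|V_{T-\ell}|\le\zeta|V_1|$. Moreover $a|V_1|\le|E(H)|+a|F|$. Choosing either one of these $j$ or $j=T$, we obtain
\[
X\le\exc_a(H)+2\zeta|E(H)|+3a|F| .
\]

To bound $\exc_a(H)$, choose owners in $G'$ as in Section~\ref{sec:prel}. Let $N_v$ be the number of edges of $H$ owned by $v$. Then $\exc_a(H)$ is at most the number of unowned edges in $H$ plus $\sum_v(N_v-a)^+$. If $p=1$, this sum is $0$. Otherwise $a=\zeta^{-2}$, and $N_v$ has mean $\mu\le a$ and variance at most $\mu$. If $\mu\ge a/2$, then $\EX(N_v-a)^+\le\sqrt\mu\le2\zeta\mu$. If $\mu<a/2$, the same conclusion follows from $(x-a)^+\le(x-\mu)^2/(2a)$. So $\EX[\exc_a(H)]\le p\cdot\exc_\alpha(G')+2\zeta p\Gamma/\tau$, and
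\begin{equation}\label{eq:Xup}
\EX[X]\le p\big(\exc_\alpha(G')+10\zeta\Gamma/\tau\big).
\end{equation}

\emph{Local simulation.} Divide each $X_v$ among the edges of $H$ at $v$, in proportion to the fractions that they give to $v$. An edge $e$ receives a total $X_e\in[0,1]$, and $\sum_eX_e=X$. The procedure $\Share(e)$ runs $\mathcal P(e)$ for at most $\tau$ steps, and returns $0$ if it halts. Otherwise it returns a sample of $X_e$ conditioned on $e\in H$. Then $\sum_e\EX[\Share(e)]=\EX[X]/p$, so \eqref{eq:Xlow} and~\eqref{eq:Xup} give the required bounds.

The price of a flagged vertex is known in every round, and such a vertex returns to each edge exactly the fraction it received. So $X_e$ is determined by a breadth-first search from $e$ in $H$, of depth $T+1$, that does not expand flagged vertices. We reveal the randomness as the search proceeds. On first reaching $v$ we perform its trial. If $v$ is not flagged we probe its edges, disregarding $e$ and edges to previously expanded vertices, whose status is already fixed.

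By~\eqref{eq:flag}, and whatever the history, a newly reached vertex costs $O(B\tau)$ steps and yields at most $2B$ new edges in expectation. The search and the computation of prices therefore take expected time $B^{O(T)}\tau$. They are performed with probability $h(e)$, and $\sum_eh(e)\le\Gamma/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Let $C_1=2^{\poly(1/\gamma)}$ be the factor in Lemma~\ref{lem:spread}. Apply Lemma~\ref{lem:price} with $\mathcal P=\Spread_g$, $G'=G$ and $\xi=\gamma/C_1$, and let $Z=\Share$.
\end{proof}

\subsection{Estimating a sum over edges}\label{sec:sum}

\begin{lemma}\label{lem:sum}
Let $Z(e)$ be a procedure with values in $[0,1]$. Let $z=\sum_e\EX[Z(e)]$, and let $\Theta$ be the sum over edges of its expected running time. For $0<k\le2n^2$ and $\Lambda\ge1$, there is a procedure $\Sum(Z,k,\Lambda)$ that returns $\widehat z\ge0$ with
\[
\EX[\widehat z]=z,\qquad\Var[\widehat z]\le2z(z+k)/\Lambda,
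\]
in expected time $O(\Lambda n/\sqrt k+\Lambda\Theta/k)$.
\end{lemma}

\begin{proof}
Let $\theta=\sqrt k$. One trial picks a uniform vertex $u$ and samples its edges at rate $1/\theta$. For each sampled edge $\{u,v\}$, it runs $Z(\{u,v\})$ if $d(u)\le\theta$, and it runs $Z$ on a uniform edge at $v$ if $d(v)>\theta$. Let $X$ be the sum of the results.

Each endpoint of an edge, whatever its degree, accounts for $1/(n\theta)$ calls on that edge in expectation. So $\EX[X]=2z/(n\theta)$. Write $z_v=\sum_{e\ni v}\EX[Z(e)]$. Then
\[
\EX[X\mid u]\le\frac1\theta\Big(\theta+\sum_{v:\,d(v)>\theta}\frac{z_v}{d(v)}\Big)\le1+\frac{2z}k .
\]
Given $u$, the variable $X$ is a Poisson sum of terms in $[0,2]$, so its variance is at most $2\EX[X\mid u]$. Hence $\EX[X^2]\le(3+2z/k)\EX[X]$. Return $n\theta/2$ times the average of $\lceil\Lambda n/\theta\rceil$ trials. The variance is at most $z(3k+2z)/(2\Lambda)$, and each edge is evaluated $O(\Lambda/k)$ times in expectation.
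\end{proof}

\begin{lemma}\label{lem:m}
There is a procedure that returns either $\Few$ or a number $\hm\in(0,n^2]$, in expected time $O(\gamma^{-2}n/(\alpha+\sqrt m))$. With probability at least $9/10$, either it returns $\Few$ and $m\le2\alpha^2$, or it returns $\hm\in(1\pm\gamma)m$. Moreover, $\EX[m/\hm]=O(1)$, where the ratio is $0$ on output $\Few$.
\end{lemma}

\begin{proof}
Try the guesses $\om=n^2,n^2/2,\dots$, ending with the first one below $\alpha^2$. For each guess run $\Sum(1,\om,600)$, and stop if the result is at least $\om$. If we never stop, return $\Few$. If we stop at $\om$, run $\Sum(1,\om/100,200/\gamma^2)$ and return the result, clipped to $[\om/100,n^2]$.

By Markov's inequality, we stop at a guess above $100m$ with probability at most $1/50$. By Chebyshev's inequality, we pass any given guess $\om\le m/2$ with probability at most $1/50$. This applies to the last guess if $m>2\alpha^2$. If we stop at $\om\le100m$, the output is in $(1\pm\gamma)m$ except with probability $1/50$. This proves correctness.

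The $i$th guess that is at most $m/2$ is reached with probability at most $50^{-(i-1)}$, and all guesses are at least $\alpha^2/2$. Summing over the guesses that are reached, we get $\EX\sum m/\om=O(1)$ and $\EX\sum n/\sqrt{\om}=O(n/(\alpha+\sqrt m))$. The remaining claims follow.
\end{proof}

\subsection{The algorithm for testing bounded arboricity}

We may assume that $(1+\eta)\eps<1$, since otherwise no graph has to be rejected. Below, $C$ is the factor in Theorem~\ref{thm:Z}, and $c_1,c_2$ are sufficiently large absolute constants.

\floatname{algorithm}{Algorithm}
\begin{algorithm}[ht]
\caption{\textsf{Test-Arboricity}$(n,\alpha,\eps,\eta)$}
\begin{enumerate}
\item Let $\gamma=1/\lceil50/\eta\rceil$ and run the procedure of Lemma~\ref{lem:m}. Accept if it returns $\Few$. Reject if $\hm>3\alpha n/\eta$.
\item Set $k=\max\{\eps\hm/(1-\gamma),\ \eta\alpha^2/4\}$, $\ \tau=\lceil2\hm/k\rceil$ and $\Lambda=c_1/\eta^2$.
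\item Run $\Sum(Z,k,\Lambda)$ with the procedure $Z$ of Theorem~\ref{thm:Z}. Reject if it takes more than $c_2\Lambda(n/\sqrt k+C\tau)$ steps.
\item Accept if the result is at most $(1+\eta/4)k$, and reject otherwise.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the event of probability $9/10$ in Lemma~\ref{lem:m}. If the output is $\Few$, then accepting is correct by~\eqref{eq:sandwich}. So assume that $\hm\in(1\pm\gamma)m$. Then $\eps m\le k$ and $m/\tau\le k$. Let $z=\sum_e\EX[Z(e)]$.

Suppose that $G$ is $\eps$-close to having arboricity $\alpha$. Then $(1-\eps)m\le\alpha n$, so $m\le2\alpha n/\eta$ and Step~1 does not reject. By~\eqref{eq:sandwich}, $\exc_\alpha(G)\le k$. Theorem~\ref{thm:Z} gives $z\le(1+2\gamma)k\le(1+\eta/8)k$ and $\Theta\le2C\tau k$. By Lemma~\ref{lem:sum} and Markov's inequality, Step~3 rejects with probability at most $1/10$. By Chebyshev's inequality, the estimate exceeds $(1+\eta/4)k$ with probability at most $1/10$.

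Suppose now that $G$ is $(1+\eta)\eps$-far from having arboricity $\beta=\lceil(1+\eta)\alpha\rceil$. We have $\beta-1/2\ge(1+\eta/2)\alpha$. This is immediate if $\eta\alpha\ge1$, and follows from $\beta\ge\alpha+1$ otherwise. By~\eqref{eq:sandwich} and Theorem~\ref{thm:Z},
\[
z\ge\exc_{(1+\eta/4)\alpha}(G)\ge\exc_{(1+\eta/2)\alpha}(G)>(1+\eta)\eps m\ge\Big(1+\frac\eta2\Big)\frac{\eps\hm}{1-\gamma}.
\]
In particular, some set $S$ spans more than $(1+\eta/2)\alpha|S|$ edges. As $G$ is simple, $|S|>2\alpha$. Hence also $z\ge(\eta/4)\alpha|S|\ge\eta\alpha^2/2$. Together these give $z\ge(1+\eta/2)k$. To accept, the estimate must fall below $z$ by at least $\eta z/6$, while its variance is at most $4z^2/\Lambda$. This has probability at most $1/10$. In both cases the total error probability is at most $3/10$.

It remains to bound the running time, without conditioning. Step~1 takes expected time $O(Q/\eta^2)$. In Step~3 we always have $\tau\le1+2/\eps$. Since $\hm\le3\alpha n/\eta$ and $\alpha\le2\sqrt{k/\eta}$, we also have $\tau=O(\eta^{-3/2}n/\sqrt k)$. Finally,
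\[
\frac n{\sqrt k}\le\min\Big\{\frac n{\sqrt{\eps\hm}},\ \frac{2n}{\sqrt\eta\,\alpha}\Big\}.
\]
As $\EX[m/\hm]=O(1)$, the expectation of this quantity is $O(Q/\sqrt\eta)$. The stated bound follows.
\end{proof}

\section{Lower bounds}\label{sec:lb}

The first claim is the hidden dense subgraph argument of~\cite{ELR}, extended to cover $\alpha>\sqrt{\eps m}$.

\begin{claim}\label{clm:lb1}
Let $\eps\le1/4$, and suppose that $s=\lceil20(\alpha+\sqrt{\eps m})\rceil\le n/2$. Let $G$ be any graph with $m$ edges, arboricity at most $\alpha$, and at least $n/2$ isolated vertices. Every tester as in Theorem~\ref{thm:main} makes $\Omega(Q)$ queries on $G$ in expectation, even if pair queries are allowed.
\end{claim}

\begin{proof}
Add a clique on $s$ randomly chosen isolated vertices. To reach arboricity $2\alpha$ one must delete at least $\binom s2-2\alpha(s-1)\ge0.8\binom s2$ edges. Since $\binom s2\ge100\eps m$, this exceeds $2\eps(m+\binom s2)$. So the new graph must be rejected, while $G$ must be accepted. A run on $G$ with $t$ expected queries touches the clique with probability at most $4ts/n$. This probability must be at least $1/3$.
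\end{proof}

The second claim shows that the slack in $\alpha$ is needed for a polynomial dependence on $1/\eps$. We use the following result of Behnezhad, Roghani and Rubinstein~\cite[Theorem~2]{BRR}. Let $\delta\le0.01$ and $\log^4N\le\Delta\le N^\delta$. Estimating the maximum matching size of an $N$-vertex bipartite graph of maximum degree $\Delta$, with additive error $\delta N$ and success probability $0.51$, requires $\Delta^{\Omega(1/\delta)}$ adjacency-list queries.

\begin{claim}\label{clm:lb2}
There is no constant $c$ for which $O(\eps^{-c})$ queries suffice, for all $\alpha$, to distinguish graphs of arboricity at most $\alpha$ from graphs that are $\eps$-far from having arboricity $\alpha$. This holds even if the algorithm knows $m$ and can sample uniform edges.
\end{claim}

\begin{proof}
Fix a small $\delta$, let $N$ be large, and put $\Delta=\lceil\log^4N\rceil$ and $\alpha=\Delta+1$. Let $F$ be a matching instance with maximum matching size $\mu$, and let $0\le D\le N$ be an integer. Fix a constant-degree expander $X$ on $V(F)$ in which at least $\min\{|S|,N-|S|\}$ edges leave each set $S$.

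We build a network with unit capacities. For every $v\in V(F)$ it has nodes $a_v,b_v,c_v$ and $\Delta$ dummy nodes. The node $a_v$ has arcs to $c_v$, to $b_u$ for each neighbor $u$ of $v$ in $F$, and to its first $\Delta-d_F(v)$ dummies. For each ordered pair $(u,v)$ adjacent in $X$, there is a path of two arcs from $c_u$ to $c_v$ through a new node. The supply $f$ is $1$ at each $a_v$, is $-1$ at each $b_v$ and at $D$ fixed nodes $c_v$, and is $0$ elsewhere.

The nodes $b_v$ can absorb exactly $2\mu$ units, since the arcs into them form two copies of the bipartite graph $F$. The expander can route any set of at most $D$ further units to the remaining sinks. So the maximum flow is $\min\{N,2\mu+D\}$. Let $\mathrm{cap}(w)=\mathrm{outdeg}(w)-f(w)$. This lies in $[0,\alpha]$ and does not depend on $F$. Write $e(S)$ for the number of arcs inside $S$. Then $e(S)-\mathrm{cap}(S)$ equals $f(S)$ minus the number of arcs leaving $S$. By the max-flow min-cut theorem,
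\[
\max_S\big(e(S)-\mathrm{cap}(S)\big)=(N-2\mu-D)^+ .
\]

To obtain $G$, forget the directions, add $\alpha$ hub vertices, and join each node $w$ to the first $\alpha-\mathrm{cap}(w)$ hubs. The number of edges is $m=\sum_w(\alpha+f(w))=\Theta(N\Delta^2)$, which is independent of $F$. A query to $G$, or a uniform edge, can be simulated with $O(\Delta)$ expected queries to $F$.

Suppose that $2\mu+D\ge N$. A set $S$ of nodes together with one or more hubs spans at most $\alpha|S|$ edges. A set without hubs induces maximum degree at most $\alpha$. So $G$ has arboricity at most $\alpha$. Suppose instead that $2\mu+D\le(1-\delta/2)N$. Adding all hubs to a maximizing set gives $\exc_\alpha(G)\ge\delta N/2-\alpha^2$. So $G$ is $\eps$-far for some $\eps=\Theta(\delta/\Delta^2)$.

Running the assumed tester for $O(1/\delta)$ values of $D$, with repetition, locates $\mu$ in an interval of length $\delta N$. For fixed $\delta$ this takes $O(\Delta^{2c+1})$ queries. That contradicts~\cite{BRR} if $\delta$ is small enough in terms of $c$.
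\end{proof}

\section{Variations}\label{sec:var}

\paragraph{Access to random edges.} Let $\eps>0$. Take $\gamma$ as in the tester and $\tau=\lceil1/\eps\rceil$. By Theorem~\ref{thm:Z}, the mean of $Z$ on a uniform edge is at most $(1+2\gamma)\eps$ for graphs that must be accepted. It is greater than $(1+\eta)\eps$ for graphs that must be rejected. In the first case a call takes expected time at most $3C$. We average $O(1/(\eta^2\eps))$ calls, and reject if the time exceeds a large constant multiple of $C/(\eta^2\eps)$. By the inequalities of Chebyshev and Markov, this is a tester with worst-case time $2^{\poly(1/\eta)}/\eps$. It does not need to know $m$.

\paragraph{The bounded-degree model.} Here a degree bound $d$ is given, and distance is measured relative to $dn$. Choose a uniform pair $(v,i)$ with $i\le d$. Evaluate $Z$ on the $i$th edge of $v$, or take $0$ if there is none. The mean is $2\sum_e\EX[Z(e)]/(dn)$, and $m/\tau\le\eps dn$. The same argument gives time $2^{\poly(1/\eta)}/\eps$, independently of $d$ and $\alpha$.

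\section{Estimating the distance to arboricity $\alpha$}\label{sec:exact}

Without slack, the difference between $\dist_\alpha$ and $\exc_\alpha$ matters. It is caused by small dense sets, which we remove first, following~\cite{ITY}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $g=\lceil10/\eps\rceil$ and $\gamma=1/g$. The edge sets of arboricity at most $\alpha$ are the independent sets of a matroid. Its circuits are connected and span more than $2\alpha$ vertices.

Order the edges lexicographically. Call an edge \emph{redundant} if it is the last edge of a circuit that spans at most $g$ vertices, all of degree at most $g\alpha$ in $G$. If $\alpha\ge g$ there are no redundant edges. Otherwise the relevant degrees are at most $g^2$, and redundancy can be decided by exhaustive search in time $\tau=2^{O(g^2)}$.

Let $G'$ be obtained by deleting the redundant edges, and let $m_0$ be their number. The greedy basis contains none of them, so $\dist_\alpha(G)=m_0+\dist_\alpha(G')$.

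Apply~\eqref{eq:rank} to $G'$, keeping only positive terms. Each $S_i$ contains a circuit of $G'$. So it either contains a vertex of degree above $g\alpha$, or it has more than $g$ vertices and spans more than $g\alpha$ edges. There are thus at most $3m/(g\alpha)$ sets, and
\[
\exc_\alpha(G')\le\dist_\alpha(G')\le\exc_\alpha(G')+3\gamma m .
\]
A set $S$ attaining $\exc_\alpha(G')$ has $\alpha|S|\le m$. Hence $\exc_\alpha(G')\le\exc_{(1+\gamma)\alpha}(G')+\gamma m$.

Let $\mathcal P(e)$ halt within $\tau$ steps if $e$ is redundant, and run forever otherwise. Apply Lemma~\ref{lem:price} with $\xi=\gamma$. Here $h$ is the indicator of $G'$, and $\Gamma\le\tau m$. Define $Z(e)=1$ for redundant edges and $Z(e)=\Share(e)$ for the others. Then $z=\sum_e\EX[Z(e)]$ is within $4\gamma m$ of $\dist_\alpha(G)$, and $\Theta\le2^{\tilde O(g^2)}m$.

Run the procedure of Lemma~\ref{lem:m}, and output $0$ if it returns $\Few$. Otherwise compute $\widehat z=\Sum(Z,\hm,100g^2)$ and output $\widehat z/\hm$. When $\hm\in(1\pm\gamma)m$, Chebyshev's inequality gives $|\widehat z-z|\le\gamma m$ with probability at least $9/10$. The error is then at most $6\gamma/(1-\gamma)\le\eps$. The bound on the expected running time follows from Lemma~\ref{lem:sum} and $\EX[m/\hm]=O(1)$.
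\end{proof}

\end{document}
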